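\documentclass[11pt,leqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{a4,amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\metr}{{\|\cdot\|}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
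\newcommand{\length}{\operatorname{length}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Picrel}{\widehat{\Pic}_{S,\Q}(U)^{\mathrm{nef},\mathrm{YZ}}_{\mathrm{rel\text{-}nef}}}
\newcommand{\step}[2]{\par\vspace{2mm}\noindent\textbf{Step~#1.} \textit{#2}\par\vspace{1mm}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{art}[theorem]{}

\begin{document}

\title[Equidistribution without generic curves]{Equidistribution over function fields without generic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Biswas and Cai on the equidistribution of small points of a quasi-projective variety over a function field, for relatively nef compactified metrized line bundles. The proof is the same for bases of every dimension and in every characteristic, and it uses no earlier equidistribution theorem. Heights are bounded below by applying the product formula to a determinant, and singular metrics are handled by taking the maximum of two Cartier divisors.
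\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a field $K$ with a product formula, a variety $U$ of dimension $d$ over $K$, and a metrized line bundle $\Lb$ on $U$. A point $x\in U(\overline K)$ has a height $h_{\Lb}(x)$. At each place $v$, its Galois orbit $O(x)$ defines a probability measure $\mu_{x,v}$ on the Berkovich space $U_v^\an$, namely
\[
\int f\,d\mu_{x,v}=\frac{1}{|O(x)|}\sum_{y\in O(x)}f(y).
\]
Suppose that $x$ leaves every proper closed subset while its height tends to the normalized height of $U$. An equidistribution theorem asserts that $\mu_{x,v}$ then tends to the normalized Monge--Amp\`ere measure of $\Lb$ at $v$.

For projective varieties over number fields, the first theorem of this kind is due to Szpiro--Ullmo--Zhang \cite{SUZ}. Chambert-Loir \cite{CL} treated non-archimedean places, and Yuan \cite{Yuan} allowed all semipositive metrics by proving an arithmetic form of Siu's inequality.

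Faber \cite{Faber} and Gubler \cite{Gub08} transferred Yuan's method to function fields. Gubler's base may have any dimension, and he reduces to dimension one by passing to a generic curve. Projective varieties over finitely generated fields and over adelic curves were treated by Moriwaki \cite{Mor} and Chen--Moriwaki \cite{CM22}.

On quasi-projective varieties the metrics may be singular at the boundary. Yuan--Zhang \cite[Theorem~5.4.3]{YZ} proved equidistribution for nef line bundles over number fields and function fields of curves; related theorems are due to K\"uhne \cite{Kuh} and Gauthier \cite{Gau}. Biswas--Cai extended this to relatively nef line bundles \cite{BC25}, and then to bases of any dimension \cite{BC26}. Since then, Guo--Shang--Yang--Yuan \cite{GSYY} have obtained equidistribution at all fully transcendental valuations, for nef line bundles and sequences that are small for every polarization. They deduce the divisorial case from the relative equidistribution theorem of \cite{YZ}.

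Our purpose is to give a direct proof of the main theorem of \cite{BC26}. Let $T$ be an integral normal projective scheme of dimension $\delta\geq1$ over a field $k$, let $\mathbf c\in\Pic(T)$ be ample, and put $K=k(T)$. Let $\Omega$ be the set of points of codimension one of $T$. The absolute values $|\cdot|_\omega=e^{-\ord_\omega}$, with the weights $\nu(\omega)=\deg_k(\mathbf c^{\delta-1}\cdot\overline{\{\omega\}})$, satisfy the product formula. These data are denoted by $S$.

Let $U$ be a quasi-projective variety of dimension $d$ over $K$. The cone $\Picrel$ consists of the relatively nef compactified metrized line bundles that differ from a nef one only in the metrics at finitely many places. An element $\Lb$ has a degree $\deg_{\Lt}(U)$, an intersection number $(\Lb^{d+1}\mid U)_S\in\R\cup\{-\infty\}$, and measures $c_1(\Lb_v)^d$; see Section~\ref{sec:prelim}. A net $(x_m)_{m\in I}$ in $U(\overline K)$ is \emph{generic} if it eventually avoids each proper closed subset of $U$. It is \emph{small} if
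\begin{equation}\label{eq:small}
\lim_m h_{\Lb}(x_m)=\frac{(\Lb^{d+1}\mid U)_S}{(d+1)\deg_{\Lt}(U)}.
\end{equation}

\begin{mainthm}[Biswas--Cai \cite{BC26}]\label{thm:main}
Suppose that $\Lb\in\Picrel$ has $\deg_{\Lt}(U)>0$, and that $(x_m)_{m\in I}$ is a generic and small net in $U(\overline K)$. Then
\[
\lim_m\int_{U_v^\an}f\,d\mu_{x_m,v}=\frac{1}{\deg_{\Lt}(U)}\int_{U_v^\an}f\,c_1(\Lb_v)^d
\]
for all $v\in\Omega$ and all $f\in C_c(U_v^\an)$.
\end{mainthm}

The proof in \cite{BC26} shows that the generic curve gives a covering of adelic curves, and that this base change preserves intersection numbers and genericity. It then quotes the case $\delta=1$ from \cite{BC25}. That case rests on concave transforms on Okounkov bodies, a Hilbert--Samuel formula for singular metrics, and the arithmetic volumes of \cite{YZ}.

We need none of these. One passes to a curve in order to obtain small sections from the Riemann--Roch theorem, but a lower bound for heights does not require a small section. It is enough to evaluate a basis of sections at equally many points and to apply the product formula to the determinant. This leads to the key step of our proof, an inequality on a single projective model over $T$. Here $\cL_K$ denotes the restriction of $\cL$ to the generic fiber.

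\begin{mainthm}\label{thm:key}
On a model of $U$, let $\cE$ be an effective $\Q$-Cartier divisor supported over $\overline{\{v\}}$ for some $v\in\Omega$. Let $\cL$ and $\cA$ be $\Q$-line bundles such that $\cL$, $\cA$ and $\cA+\cE$ are relatively nef and $\cL_K^d>0$. Then every generic net satisfies
\[
\liminf_m h_{\cL-\cE}(x_m)\geq\frac{(\cL^{d+1})_S}{(d+1)\cL_K^d}-\frac{((\cL+\cA)^d\cdot\cE)_S}{\cL_K^d}.
\]
\end{mainthm}

To deduce Theorem~\ref{thm:main}, we approximate $\Lb$ by relatively nef models without losing intersection number in the limit. Each approximation is the maximum of two Cartier divisors, and its intersection number can be computed exactly. Besides textbook results, the proof uses only the basic properties of the measures and intersection numbers that occur in the statement; they are listed in \ref{art:divisors} and \ref{art:facts}. The further theorems of \cite{BC26}, on subvarieties and on big line bundles, are not discussed here.

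The individual ideas have precedents. The variation of the metric is that of \cite{SUZ,Yuan}. The determinant estimate is the simplest case of Bost's slope inequality \cite{Bost}. Slopes are used to bound essential minima over adelic curves in \cite{CM20}, and Vandermonde determinants underlie the approach to $\PP^1$ in \cite{BR}. Our filtration by multiples of $\cE$ follows the usual proof of Siu's inequality \cite[Theorem~2.2.15]{Laz}; filtrations by vertical divisors are used to differentiate local volumes in \cite{BGJKM,BGM}. The plan of proving a uniform estimate on models, and of controlling the boundary height by Siu's inequality, is taken from \cite{Kuh,Gau}. Truncation by a maximum comes from pluripotential theory and is applied to compactified metrics in \cite{CG,BC25}. What we add is the observation that, when carried out on models over $T$ itself, these arguments already prove the whole theorem.

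\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains the definitions. Theorem~\ref{thm:key} is proved in Section~\ref{sec:key}, the approximating models are constructed in Section~\ref{sec:approx}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:equi}.

\subsection*{Notation}
We keep $k,T,\mathbf c,K,\Omega,\nu$ and $U$ as above. As in \cite{BC26}, the variety $U$ is geometrically integral. We assume $d\geq1$, since otherwise $U=\Spec K$ and both theorems are trivial. Line bundles are written additively. Line bundles and Cartier divisors have rational coefficients unless they are called \emph{integral}. We write $\C_\omega$ for a completed algebraic closure of the completion $K_\omega$, $C_c$ for continuous real functions with compact support, and $a^+$ for $\max\{a,0\}$. An inequality between families of functions indexed by $\Omega$ is meant to hold at every $\omega$.

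\section{Models and compactified metrics}\label{sec:prelim}

\subsection{Models}

\begin{art}\label{art:models}
A \emph{model} of $U$ is an integral projective $T$-scheme $\pi\colon\cX\to T$ with an open immersion of $U$ into its generic fiber $X$. Any two models are dominated by a third, and we identify line bundles and divisors with their pull-backs. A line bundle $\cL$ on $\cX$ is \emph{relatively nef} if it is nef on the fiber over each $\omega\in\Omega$. Ampleness on fibers is an open condition on the base \cite[4.7.1]{EGA}, so $\cL_K$ is then nef too. We put
\[
(\cL_0\cdots\cL_d)_S=\deg_k\bigl(\cL_0\cdots\cL_d\cdot(\pi^*\mathbf c)^{\delta-1}\bigr).
\]
At each $\omega$, an integral line bundle $\cL$ induces a metric on $\cL|_U$, for which a local generator of $\cL$ at the reduction of a point has norm $1$ at that point. Such a family of metrics, or a root of one, is a \emph{model metric}.
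\end{art}

\begin{art}\label{art:divisors}
A \emph{model divisor} is a Cartier divisor $\cD$ on a model, with support disjoint from $U$. It has Green functions $g_\cD=(g_{\cD,\omega})_\omega$, where $g_{\cD,\omega}=-\log\|1\|_\omega$ is continuous on $U_\omega^\an$. We call $\cD$ \emph{vertical} if its support is disjoint from $X$. In that case $g_{\cD,\omega}$ extends continuously to the compact space $X_\omega^\an$, and is zero for almost all $\omega$. If $\cD$ is effective, then $g_{\cD,\omega}\geq0$, and $g_{\cD,\omega}$ tends to $+\infty$ along $\Supp\cD\cap X$. So \emph{an effective model divisor whose Green function is zero at one place is vertical}.

Line bundles $\cL_1,\dots,\cL_d$ on a model define the Chambert-Loir measure on $U_\omega^\an$. For a vertical divisor $\cW$ one has
\begin{equation}\label{eq:vertical}
(\cL_1\cdots\cL_d\cdot\cW)_S=\sum_{\omega\in\Omega}\nu(\omega)\int g_{\cW,\omega}\,c_1(\cL_1)_\omega\wedge\dots\wedge c_1(\cL_d)_\omega;
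\end{equation}
see \cite[Theorem~3.5]{Gub08}.
\end{art}

\subsection{Compactified metrized line bundles}
The following definitions are those of \cite[\S3]{BC26}, which are based on \cite{YZ,CG}.

\begin{art}\label{art:compactified}
Let $L$ be a line bundle on $U$ with a family $\metr=(\metr_\omega)_\omega$ of continuous metrics. The pair $\Lb=(L,\metr)$ is \emph{compactified} if there are model metrics $\metr_j$ on $L$, a model divisor $\cD$ and positive numbers $\varepsilon_j\to0$ such that
\begin{equation}\label{eq:boundary}
\bigl|\log(\metr_j/\metr)\bigr|\leq\varepsilon_jg_\cD.
\end{equation}
The generic fibers of the approximating models define the \emph{geometric part} $\Lt$. The isometry classes of compactified line bundles form a $\Q$-vector space.

We call $\Lb$ \emph{strongly nef} if the $\metr_j$ can be taken from nef line bundles on models. The \emph{nef} cone is the closure of the strongly nef cone in its linear span, for the finite subspace topology. In this topology, a set is closed if its intersection with every finite-dimensional subspace is closed. The \emph{relatively nef} cone is defined in the same way from relatively nef models.

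Let $L$ be integral, let $K'/K$ be finite, and let $x\in U(K')$. The \emph{height} of $x$ is
\begin{equation}\label{eq:height}
h_{\Lb}(x)=-\sum_{\omega\in\Omega}\frac{\nu(\omega)}{[K':K]_s}\sum_{\sigma\colon K'\to\C_\omega}\log\|\sigma(e)\|_\omega,\qquad 0\neq e\in x^*L.
\end{equation}
Here $\sigma$ runs over the $K$-embeddings, whose number is the separable degree $[K':K]_s$. By the product formula, the height does not depend on $e$. It extends linearly to rational coefficients.
\end{art}

\begin{art}\label{art:facts}
Passing to the limit from models and extending multilinearly, one defines the degree $\Lt_1\cdots\Lt_d$ and the measure $c_1(\Lb_{1,\omega})\wedge\dots\wedge c_1(\Lb_{d,\omega})$ for relatively nef line bundles, and the number $(\Lb_0\cdots\Lb_d\mid U)_S$ for nef ones. We write $\deg_{\Lt}(U)=\Lt^d$. These objects are symmetric, multilinear and compatible with restriction to dense open subsets of $U$. They have the following properties.
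\begin{enumerate}[label=(P\arabic*),ref=(P\arabic*),leftmargin=*]
\item\label{P:mass} The measure is a positive Radon measure on $U_\omega^\an$ of total mass $\Lt_1\cdots\Lt_d$ (\cite[Theorem~1.2]{Guo}, \cite[Proposition~4.45]{CG}). In particular, it gives no mass to proper Zariski closed subsets.
\item\label{P:conv} Fix $\omega$ and an effective model divisor $\cD$. Suppose that the metric of each $\Lb_i$ at $\omega$ is approximated by relatively nef model metrics, with logarithmic error at most $\varepsilon_j(g_{\cD,\omega}+1)$, where $\varepsilon_j\to0$. Then the degrees of the models converge to $\Lt_1\cdots\Lt_d$, and their measures converge to that of $\Lb_1,\dots,\Lb_d$ against $C_c(U_\omega^\an)$ (\cite[\S3.6]{YZ}, \cite[Proposition~4.45]{CG}). By \ref{P:mass} no mass is lost, so the measures converge against all bounded continuous functions.
\item\label{P:mono} If $\Lb'=(L,\metr')$ and $\Lb''=(L,\metr'')$ are nef and $\metr''\leq\metr'$, then $((\Lb'')^{d+1}\mid U)_S\geq((\Lb')^{d+1}\mid U)_S$. This holds because an effective class has non-negative intersection with $d$ nef classes \cite[7.22]{CG}.
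\end{enumerate}
\end{art}

\begin{art}\label{art:energy}
A relatively nef $\Lb=(L,\metr)$ belongs to $\Picrel$ if there is a nef $\Lb'=(L,\metr')$ with the same geometric part such that $\varphi_\omega=\log(\metr'_\omega/\metr_\omega)$ is zero for all $\omega$ outside a finite set $\Sigma$. Its intersection number is defined by
\begin{equation}\label{eq:energy}
(\Lb^{d+1}\mid U)_S=((\Lb')^{d+1}\mid U)_S+\sum_{\omega\in\Sigma}\nu(\omega)\int\varphi_\omega\,d\theta_\omega,
\end{equation}
where $\theta_\omega=\sum_{i=0}^dc_1(\Lb_\omega)^i\wedge c_1(\Lb'_\omega)^{d-i}$. In this definition $\Lb'$ is chosen, after shrinking $U$, so that each $\varphi_\omega$ is bounded above. The integrals then lie in $\R\cup\{-\infty\}$. We make no other use of this bound.
\end{art}

\section{Fundamental inequality on a model}\label{sec:key}

Throughout this section, $\pi\colon\cX\to T$ is a model with generic fiber $X$, and $(x_m)_{m\in I}$ is a generic net in $U(\overline K)$.

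\subsection{The determinant estimate}

Let $\cF$ be a torsion-free coherent sheaf on $T$, and let $s_1,\dots,s_r$ be a basis of its generic stalk. Each $\cF_\omega$ is free over the discrete valuation ring $\OO_{T,\omega}$. Let $a_\omega\in K^\times$ be the determinant of $s_1,\dots,s_r$ with respect to a basis of $\cF_\omega$. The \emph{degree}
\[
\deg\cF=\sum_{\omega\in\Omega}\nu(\omega)\ord_\omega(a_\omega)
\]
is independent of the choices, by the product formula.

\begin{lemma}\label{lem:det}
If $\cL$ is an integral line bundle on $\cX$ and $r=\dim_KH^0(X,\cL_K)>0$, then
\[
\liminf_mh_\cL(x_m)\geq\frac{\deg\pi_*\cL}{r}.
\]
\end{lemma}

\begin{proof}
Let $b>\liminf_mh_\cL(x_m)$. As the net is generic, the points of height less than $b$ are Zariski dense in the integral scheme $X_{\overline K}$. So no non-trivial $\overline K$-linear combination of a basis $s_1,\dots,s_r$ of $H^0(X,\cL_K)$ vanishes at all of them. We can therefore choose $y_1,\dots,y_r$ among these points such that
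\[
\Delta=\det\bigl(s_i(y_j)\bigr)\in y_1^*\cL\otimes\dots\otimes y_r^*\cL
\]
is non-zero. Let $K'$ be a finite extension of $K$ over which all $y_j$ are defined.

The elements of $(\pi_*\cL)_\omega$ have norm at most $1$ on $X_\omega^\an$. Expressing the $s_i$ in a basis of this module and using the ultrametric inequality, we get $\|\sigma(\Delta)\|_\omega\leq|a_\omega|_\omega$ for every $K$-embedding $\sigma\colon K'\to\C_\omega$. Computing the heights \eqref{eq:height} with $\Delta$ gives
\[
rb>\sum_{j=1}^rh_\cL(y_j)\geq\sum_{\omega\in\Omega}\nu(\omega)\ord_\omega(a_\omega)=\deg\pi_*\cL.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:height}
Let $\cP,\cQ$ be line bundles on $\cX$ such that $\cP_K,\cQ_K$ are nef and $\cP_K^d>d\,\cP_K^{d-1}\cdot\cQ_K$. Then there is a constant $C$ with $h_\cQ(x_m)\leq h_\cP(x_m)+C$ for all large $m$.
\end{corollary}

\begin{proof}
Siu's inequality on the projective variety $X$ says that, under these hypotheses, a positive multiple of $\cP_K-\cQ_K$ has a non-zero section (\cite[Theorem~2.2.15]{Laz}; see \cite[\S4]{Gub08} for arbitrary fields). Apply Lemma~\ref{lem:det} to a suitable multiple of $\cP-\cQ$.
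\end{proof}

\subsection{Degrees of direct images}

\begin{lemma}\label{lem:HS}
If an integral line bundle $\cL$ on $\cX$ is ample on the fiber over every $\omega\in\Omega$, then
\[
\deg\pi_*(n\cL)=\frac{n^{d+1}}{(d+1)!}(\cL^{d+1})_S+O(n^d).
\]
\end{lemma}

\begin{proof}
We use the description of intersection numbers as leading coefficients of Euler characteristics \cite[VI.2]{Kol}. For a coherent sheaf $\cF$ on $T$, let $\alpha(\cF)$ be the coefficient of $q^{\delta-1}/(\delta-1)!$ in the polynomial $\chi(T,\cF\otimes\mathbf c^{\otimes q})$. The function $\alpha$ is additive in exact sequences. On torsion sheaves it equals $\sum_\omega\nu(\omega)\length\cF_\omega$. If $\cF$ is torsion-free of rank $r$, we embed it in the constant sheaf $K^r$ and compare $\cF$ and $\OO_T^r$ with their intersection. This gives $\alpha(\cF)=\deg\cF+r\alpha(\OO_T)$. Hence
\[
\deg\pi_*(n\cL)=\alpha(\pi_*(n\cL))+O(n^d).
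\]

The line bundle $\cL$ is $\pi$-ample over an open set containing $\Omega$. By Serre vanishing, for large $n$ the sheaves $R^i\pi_*(n\cL)$ with $i>0$ are supported in codimension at least two, so $\alpha$ vanishes on them. By the Leray spectral sequence, $\alpha(\pi_*(n\cL))$ is then the coefficient of $q^{\delta-1}/(\delta-1)!$ in $\chi(\cX,n\cL+q\pi^*\mathbf c)$. The latter is a polynomial in $(n,q)$ of degree at most $d+\delta$, and its part of degree $d+\delta$ is $(n\cL+q\pi^*\mathbf c)^{d+\delta}/(d+\delta)!$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Put $R=\OO_{T,v}$ and $\cY=\cX\times_T\Spec R$.

\step{1}{We may assume that $\cL,\cA,\cE$ are integral, that $\cL,\cA,\cA+\cE$ are ample on the fibers over $\Omega$, and that there are sections $s\in H^0(\cY,\cA+\cE)$ and $s'\in H^0(\cY,\cA)$ vanishing at no associated point of the scheme $E=\cE|_\cY$.}

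Let $\cH$ be ample on $\cX$. We have $(\cL-\cE)_K=\cL_K$ and $\cL_K^d>0$. So Corollary~\ref{cor:height} gives $a,C>0$ with $h_\cH(x_m)\leq a\,h_{\cL-\cE}(x_m)+C$ for large $m$. For $\varepsilon\in\Q_{>0}$ it follows that
\[
\liminf_mh_{\cL+\varepsilon\cH-\cE}(x_m)\leq(1+a\varepsilon)\liminf_mh_{\cL-\cE}(x_m)+C\varepsilon.
\]
It therefore suffices to treat $\cL+\varepsilon\cH$ and $\cA+\varepsilon\cH$ and to let $\varepsilon\to0$. This gives the ampleness.

Both sides of the asserted inequality are homogeneous of degree one in $(\cL,\cA,\cE)$, so we may replace this triple by a positive multiple. We first clear denominators. Passing to a further multiple of $\cE$ creates no new associated points of $E$. Finally, a suitable multiple of an ample line bundle on $\cY$ has a section that is non-zero at finitely many given points.

\step{2}{The inequality holds under the assumptions of Step~1.}

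The inclusion $\pi_*(n\cL-n\cE)\subset\pi_*(n\cL)$ is an equality at every $\omega\neq v$. At $v$, filter it by the $R$-modules $H^0(\cY,n\cL-i\cE)$ for $0\leq i\leq n$. The $i$-th quotient embeds in $H^0(E,n\cL-i\cE)$, and multiplication by $s^i(s')^{n-i}$ embeds this module in $H^0(E,n(\cL+\cA))$. Therefore
\begin{align*}
\deg\pi_*(n\cL)-\deg\pi_*(n\cL-n\cE)
&\leq n\,\nu(v)\length_RH^0(E,n(\cL+\cA))\\
&=\frac{n^{d+1}}{d!}((\cL+\cA)^d\cdot\cE)_S+O(n^d).
\end{align*}
The equality comes from the Hilbert polynomial of the ample line bundle $(\cL+\cA)|_E$ and the projection formula. Note that components of $\cE$ lying over subsets of codimension at least two have zero intersection with $(\pi^*\mathbf c)^{\delta-1}$.

The sheaf $\pi_*(n\cL-n\cE)$ has rank $n^d\cL_K^d/d!+O(n^{d-1})$. We apply Lemma~\ref{lem:det} to $n(\cL-\cE)$, insert the estimate above and Lemma~\ref{lem:HS}, divide by $n$, and let $n\to\infty$.
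\end{proof}

\section{Approximation by models}\label{sec:approx}

\subsection{The maximum of two divisors}

\begin{lemma}\label{lem:max}
Let $\cP,\cQ$ be model divisors. After a blow-up with center in $\Supp\cP\cup\Supp\cQ$, there is a model divisor $\cP\vee\cQ$ such that $(\cP\vee\cQ)-\cP$ and $(\cP\vee\cQ)-\cQ$ are effective with disjoint supports. We have $g_{\cP\vee\cQ}=\max\{g_\cP,g_\cQ\}$. If $\cP$ and $\cQ$ are relatively nef, then so is $\cP\vee\cQ$.
\end{lemma}

\begin{proof}
Clear denominators and blow up the fractional ideal $\OO(\cP)+\OO(\cQ)$. It becomes invertible, and we define $\cP\vee\cQ$ by calling it $\OO(\cP\vee\cQ)$. Over a local ring, an invertible module generated by two elements is generated by one of them. So $\cP\vee\cQ$ dominates $\cP$ and $\cQ$, and is locally equal to one of them. This gives the disjointness and the formula for the Green function.

An integral curve $Z$ in a fiber cannot lie in both supports. If it does not lie in that of $(\cP\vee\cQ)-\cP$, say, then $(\cP\vee\cQ)\cdot Z\geq\cP\cdot Z$. This proves the last assertion.
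\end{proof}

The next lemma is Gubler's density theorem \cite[Theorem~7.12]{Gub98}, in the form that we need.

\begin{lemma}\label{lem:dense}
Let $X$ be a projective compactification of $U$, and let $v\in\Omega$. Let $\mathscr M$ be the set of functions $g_{\cE,v}$, where $\cE$ is a Cartier divisor supported over $\overline{\{v\}}$ on a model with generic fiber $X$. Then $\mathscr M$ is a dense $\Q$-subspace of $C(X_v^\an)$ containing $1$.
\end{lemma}

\begin{proof}
The set $\mathscr M$ is a $\Q$-subspace, and it is stable under maxima by Lemma~\ref{lem:max}. Fix a model $\cX$ with generic fiber $X$, and let $\mathfrak p\subset\OO_\cX$ be generated by the ideal of $\overline{\{v\}}$. Blowing up $\mathfrak p$ shows that $1\in\mathscr M$. If $s$ is a section of an integral line bundle on $\cX$, blowing up $\mathfrak p^n+(s)$ shows that $\min\{n,-\log\|s\|_v\}\in\mathscr M$. These functions separate points, because two points of $X_v^\an$ are distinguished by some $|s/s'|$, with $s'$ vanishing at neither. The lattice form of the Stone--Weierstrass theorem now applies.
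\end{proof}

\subsection{A distance between metrics}
For the rest of this section, $U$ is affine. The divisor $\cD$ in \eqref{eq:boundary} depends on $\Lb$, and it is convenient to measure all errors on one scale.

\begin{art}\label{art:rho}
Fix a closed embedding $U\subset\mathbb A_K^N$. Let $\cX_0$ be the closure of $U$ in $\PP^N_T$, and let $\cB_0$ be its hyperplane section at infinity. A \emph{standard divisor} is a divisor $\cB=\cB_0+\pi^*F$, where $F$ is an effective $\Q$-Cartier divisor on $T$ of class $\mathbf c$. The standard divisors are effective and nef, and they are stable under rational convex combinations. They all have the same generic fiber $\cB_K$ and the same height $h_\cB\geq0$.

For a family $\psi$ of functions $\psi_\omega$ on $U_\omega^\an$, put
\[
\rho(\psi)=\inf\{\varepsilon\in\Q_{>0}: |\psi|\leq\varepsilon g_\cB\text{ for some standard }\cB\}.
\]
Then $\rho$ is subadditive and increases with $|\psi|$. The \emph{distance} between two metrics on a line bundle is $\rho$ of the logarithm of their quotient. If it is less than $\varepsilon$, then the two heights differ by at most $\varepsilon h_\cB$. Moreover $\nu(\omega)\ord_\omega F\leq\deg_k(\mathbf c^\delta)$. So convergence for $\rho$ implies, at each place, the convergence required in \ref{P:conv}, and in particular uniform convergence on compact sets.

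We have $\rho(g_\cD)<\infty$ for every model divisor $\cD$. Indeed, the horizontal components of the effective divisor $\cD\vee(-\cD)$ lie in $\Supp\cB_0$, and its vertical components lie over $\Supp F$ for a suitable $F$. So it is bounded by a multiple of $\cB_0+\pi^*F$. Consequently \eqref{eq:boundary} implies convergence for $\rho$, and two compactified metrics on the same line bundle are at finite distance.
\end{art}

\begin{lemma}\label{lem:closure}
A nef (resp.\ relatively nef) compactified metric on $L$ is a $\rho$-limit of nef (resp.\ relatively nef) model metrics on $L$.
\end{lemma}

\begin{proof}
The compactified line bundles that are such limits form a convex cone $\mathscr C$, which contains the strongly nef (resp.\ strongly relatively nef) ones. We show that $\mathscr C$ is closed for the finite subspace topology.

Let $\Lb$ lie in the closure of $\mathscr C\cap W$, where $W$ is a finite-dimensional subspace. We may assume that $W$ has a basis in $\mathscr C$; let $\overline M$ be the sum of this basis. For $\varepsilon\in\Q_{>0}$, the class $\Lb+\varepsilon\overline M$ is the sum of a point of $\mathscr C\cap W$ close to $\Lb$ and a positive combination of the basis. So it lies in $\mathscr C$.

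As $U$ is affine, a multiple of $-M$ is the pull-back of $\OO(1)$ by a morphism $U\to\PP^r_k$. On the closure of the graph in $\cX_0\times_k\PP_k^r$, this gives a nef model $\cN$ of $-M$. Now $\overline M+\cN$ is the trivial line bundle with a compactified metric. Hence $\Lb+\varepsilon(\overline M+\cN)\in\mathscr C$ is a metric on $L$ at distance $O(\varepsilon)$ from $\Lb$, and so $\Lb\in\mathscr C$.
\end{proof}

\subsection{Approximation of the intersection number}

\begin{proposition}\label{prop:approx}
Let $U$ be affine, and let $\Lb$ and $\Lb'$ be as in \ref{art:energy}, with $L=\OO_U$. Put $g=-\log\|1\|$. Then there are relatively nef model divisors $\cN_j$ such that
\[
\rho(g_{\cN_j}-g)\to0\qquad\text{and}\qquad\liminf_j(\cN_j^{d+1})_S\geq(\Lb^{d+1}\mid U)_S.
\]
\end{proposition}

\begin{proof}
Put $g'=-\log\|1\|'$, so that $\varphi=g-g'$. Lemma~\ref{lem:closure} gives relatively nef model divisors $\cP_j$ and nef model divisors $\cQ_j$ with $g_{\cP_j}\to g$ and $g_{\cQ_j}\to g'$ for $\rho$. After adding small multiples of standard divisors to the $\cQ_j$, we have $g_{\cQ_j}-g'\geq|g_{\cP_j}-g|$. Then $\varphi_j=g_{\cP_j}-g_{\cQ_j}$ tends to $\varphi$ for $\rho$, and with \ref{P:mono} we get
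\begin{equation}\label{eq:above}
\varphi_j\leq\varphi,\qquad(\cQ_j^{d+1})_S\geq((\Lb')^{d+1}\mid U)_S.
\end{equation}
Fix $\varepsilon\in\Q_{>0}$. By a diagonal argument, it is enough to find $\cN_j$ with the second required property and with $\limsup_j\rho(g_{\cN_j}-g)\leq\varepsilon$.

\step{1}{There is an effective Cartier divisor $G$ on $T$ such that the relatively nef divisors $\cN_j=\cP_j\vee(\cQ_j-\pi^*G)$ satisfy $\limsup_j\rho(g_{\cN_j}-g)\leq\varepsilon$.}

Choose an index $l$ and a standard $\cB$ with $\varphi-\varphi_l\leq\varepsilon g_\cB$. The effective divisor $(\cQ_l-\cP_l-\varepsilon\cB)\vee0$ has Green function $(-\varphi_l-\varepsilon g_\cB)^+\leq(-\varphi)^+$, which is zero outside $\Sigma$. By \ref{art:divisors} this divisor is vertical, so it is at most $\pi^*G$ for some effective $G$. Put $\gamma=(\ord_\omega G)_\omega$. Then $-\varphi\leq-\varphi_l\leq\varepsilon g_\cB+\gamma$, and hence
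\[
0\leq\max\{g,g'-\gamma\}-g\leq\varepsilon g_\cB.
\]
Since $g_{\cN_j}=\max\{g_{\cP_j},g_{\cQ_j}-\gamma\}$ tends to $\max\{g,g'-\gamma\}$ for $\rho$, the claim follows.

\step{2}{We have $\liminf_j(\cN_j^{d+1})_S\geq(\Lb^{d+1}\mid U)_S$.}

Enlarge $\Sigma$ so that $\gamma$ is zero outside it. Put $\cQ_j'=\cQ_j-\pi^*G$ and $\cW_j=\cN_j-\cQ_j'$. The effective divisor $\cW_j$ has Green function $(\varphi_j+\gamma)^+$. This is zero outside $\Sigma$ by \eqref{eq:above}, so $\cW_j$ is vertical. Its support is disjoint from that of $\cN_j-\cP_j$, and therefore
\[
(\cN_j^{d+1})_S-((\cQ'_j)^{d+1})_S=\sum_{i=0}^d(\cN_j^i\cdot(\cQ_j')^{d-i}\cdot\cW_j)_S=\sum_{i=0}^d(\cP_j^i\cdot(\cQ_j')^{d-i}\cdot\cW_j)_S.
\]
Put $\theta_{j,\omega}=\sum_{i=0}^dc_1(\cP_j)_\omega^i\wedge c_1(\cQ_j)_\omega^{d-i}$. Subtracting $\pi^*G$ from $\cQ_j$ does not change these measures. So \eqref{eq:vertical} and the projection formula give
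\begin{equation}\label{eq:exact}
(\cN_j^{d+1})_S=(\cQ_j^{d+1})_S+\sum_{\omega\in\Sigma}\nu(\omega)\Bigl(\int(\varphi_{j,\omega}+\gamma_\omega)^+\,d\theta_{j,\omega}-(d+1)\gamma_\omega\,\cQ_{j,K}^d\Bigr).
\end{equation}

By \ref{P:conv}, we have $\cQ_{j,K}^d\to\Lt^d$ and $\theta_{j,\omega}\to\theta_\omega$. The integrands in \eqref{eq:exact} are non-negative and converge uniformly on compact sets. Multiply them by a function $\eta\in C_c(U_\omega^\an)$ with $0\leq\eta\leq1$, let $j\to\infty$, and take the supremum over $\eta$. This yields
\[
\liminf_j\int(\varphi_{j,\omega}+\gamma_\omega)^+\,d\theta_{j,\omega}\geq\int(\varphi_\omega+\gamma_\omega)^+\,d\theta_\omega\geq\int\varphi_\omega\,d\theta_\omega+(d+1)\gamma_\omega\Lt^d,
\]
where we used that $\theta_\omega$ has mass $(d+1)\Lt^d$ by \ref{P:mass}. The claim now follows from \eqref{eq:exact}, \eqref{eq:above} and \eqref{eq:energy}.
\end{proof}

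\section{Equidistribution theorem for relatively nef line bundles}\label{sec:equi}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda\in\R\cup\{-\infty\}$ be the limit in \eqref{eq:small}, and let $\mu_v=c_1(\Lb_v)^d/\Lt^d$, which is a probability measure by \ref{P:mass}. Fix a projective compactification $X$ of $U$. We prove that $\int f\,d\mu_{x_m,v}\to\int f\,d\mu_v$ for every $f$ in $C(X_v^\an)$, a space that contains $C_c(U_v^\an)$.

By genericity and \ref{art:facts}, neither this assertion nor the hypotheses change when $U$ is shrunk and $X$ is kept. So we may assume that we are in the situation of Proposition~\ref{prop:approx}. Let $\cN_j$ be the divisors it provides, and choose positive rationals $\varepsilon_j\to0$ with $\rho(g_{\cN_j}-g)<\varepsilon_j$. If $\cB$ is a standard divisor, then
\begin{equation}\label{eq:close}
|h_{\cN_j}-h_{\Lb}|\leq\varepsilon_jh_\cB\quad\text{on }U(\overline K).
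\end{equation}

\step{1}{The numbers
\[
\beta_j=\limsup_mh_{\cN_j}(x_m)-\frac{(\cN_j^{d+1})_S}{(d+1)\cN_{j,K}^d},
\]
defined for large $j$, are finite and satisfy $\limsup_j\beta_j\leq0$.}

By \ref{P:conv}, we have $\cN_{j,K}^d\to\Lt^d>0$, and $\cN_{j,K}^{d-1}\cdot\cB_K$ is bounded. So Corollary~\ref{cor:height} applies to $\cN_l$ and $2\varepsilon_l\cB$ for some large $l$. Together with \eqref{eq:close} it gives
\[
0\leq\varepsilon_lh_\cB(x_m)\leq h_{\Lb}(x_m)+C
\]
for all large $m$. Hence $\lambda$ is finite, and $h_\cB(x_m)$ is eventually bounded. Now \eqref{eq:close} shows that $\limsup_mh_{\cN_j}(x_m)$ is finite and tends to $\lambda$ as $j\to\infty$. By Proposition~\ref{prop:approx}, the fraction in $\beta_j$ has lower limit at least $\lambda$. This proves the claim.

\step{2}{Every $f\geq0$ in the space $\mathscr M$ of Lemma~\ref{lem:dense} satisfies
\begin{equation}\label{eq:upper}
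\limsup_m\int f\,d\mu_{x_m,v}\leq\int f\,d\mu_v.
\end{equation}}

Write $f=g_{\cE,v}$ with $\cE$ supported over $\overline{\{v\}}$. Replacing $\cE$ by $\cE\vee0$, we may assume that it is effective. By \eqref{eq:height}, we have $h_\cE(x)=\nu(v)\int f\,d\mu_{x,v}$. On a model carrying $\cE$, choose $\cA$ such that $\cA$ and $\cA+\cE$ are ample.

For $t\in\Q_{>0}$ and large $j$, apply Theorem~\ref{thm:key} to $\cN_j$, $t\cA$ and $t\cE$ on a common model. Since $t\,h_\cE=h_{\cN_j}-h_{\cN_j-t\cE}$, we obtain with \eqref{eq:vertical} that
\[
\limsup_m\int f\,d\mu_{x_m,v}\leq\frac{\beta_j}{t\,\nu(v)}+\frac{1}{\cN_{j,K}^d}\int f\,c_1(\cN_j+t\cA)_v^d.
\]
Keep $t$ fixed and let $j\to\infty$. By Step~1 and \ref{P:conv},
\[
\limsup_m\int f\,d\mu_{x_m,v}\leq\frac{1}{\Lt^d}\int f\,c_1(\Lb+t\cA)_v^d.
\]
The right-hand side is a polynomial in $t$ with constant term $\int f\,d\mu_v$. Letting $t\to0$ gives \eqref{eq:upper}.

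\step{3}{Conclusion.}

The measures in \eqref{eq:upper} are probability measures. So adding rational constants extends \eqref{eq:upper} to all $f\in\mathscr M$. Applying it to $f$ and to $-f$ gives $\int f\,d\mu_{x_m,v}\to\int f\,d\mu_v$ for $f\in\mathscr M$. By Lemma~\ref{lem:dense}, the same holds for all $f\in C(X_v^\an)$.
\end{proof}

\end{document}
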